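\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathfrak E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\XX}{\mathfrak X}
\newcommand{\TT}{\mathcal T}

\title[Soluble Lie algebras of type $FP_\infty$]{Soluble Lie algebras of type $FP_\infty$ and applications to restricted Lie algebras and pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

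\begin{document}

\begin{abstract}
We prove that a soluble Lie algebra of type $FP_\infty$ over any field is finite dimensional, see Theorem A. This answers the analogue for $\mathbb N$-graded Lie algebras of a question of Kropholler, and it determines which soluble Lie algebras have a coherent enveloping algebra. We then pass to restricted Lie algebras and answer Kropholler's question for those pro-$p$ groups whose graded group algebra has finite homology in each degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the homological type $FP_\infty$ for soluble Lie algebras. A module is of type $FP_m$ if it has a free resolution that is finitely generated in dimensions up to $m$. It is of type $FP_\infty$ if this holds for all $m$, in which case one resolution works for all $m$. A Lie algebra $L$ over a field $K$ has one of these types if the trivial $U(L)$-module $K$ does. The field is arbitrary unless we say otherwise, and modules are right modules.

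Kropholler \cite{Kr} proved that a soluble group of type $FP_\infty$ has finite virtual cohomological dimension. For Lie algebras the corresponding problem is whether soluble and $FP_\infty$ imply finite dimensional. Bryant and Groves \cite{BG} classified the finitely presented metabelian Lie algebras, and Kochloukova \cite{Ko} characterised the split metabelian ones of type $FP_m$. Groves and Kochloukova \cite{GK} studied higher finiteness properties in the presence of an abelian ideal of finite codimension. Those methods rely on the enveloping algebra of the quotient being Noetherian, and we know of no earlier solution for arbitrary derived length.

We solve the problem for a larger class. Let $\EE$ be the smallest class of Lie algebras that contains the finite dimensional ones and is closed under extensions and directed unions. We call its members \emph{elementary}. Soluble, locally soluble and locally finite dimensional Lie algebras are all elementary.

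\medskip
\noindent{\bf Theorem A.} {\it Let $L$ be an elementary Lie algebra, for instance a soluble one. If $L$ is of type $FP_\infty$, then $L$ is finite dimensional. More generally, if $M\neq 0$ is a $U(L)$-module of type $FP_\infty$, then $M$ has finite projective dimension, and the annihilator of $M$ in $L$ has dimension at most $\pd M$.}

\medskip
Kropholler asked whether a soluble pro-$p$ group $G$ with $\Ho^n(G,\F_p)$ finite for all $n$ must be polycyclic, that is, of finite rank \cite[Open Question 6.12.1]{RZ}. The torsion-free case is the subject of \cite{CC}, which we do not use. For $\mathbb N$-graded Lie algebras, as for pro-$p$ groups, the type $FP_m$ is detected by homology with trivial coefficients \cite[Cor.~2.3]{KM}. So the question has an exact analogue for them, and Theorem A answers it.

\medskip
\noindent{\bf Corollary B.} {\it Let $L=\oplus_{i\geq1}L_i$ be a soluble $\mathbb N$-graded Lie algebra. If $\Ho_n(L,K)$ is finite dimensional for every $n$, then $L$ is finite dimensional.}

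\medskip
Sierra and Timmins \cite{ST} ask when an enveloping algebra is coherent. For elementary Lie algebras we obtain the complete answer.

\medskip
\noindent{\bf Corollary C.} {\it Let $L$ be an elementary Lie algebra. Then $U(L)$ is coherent if and only if every finitely generated subalgebra of $L$ is finite dimensional.}

\medskip
Solubility cannot be weakened to a polynomial identity or to linearity in Theorem A, and $FP_\infty$ cannot be weakened to any $FP_m$. See Subsection \ref{examples}.

The strategy of the proof is Kropholler's \cite{Kr}, in the form for modules used by Cornick and Kropholler \cite{CK}. In Section \ref{projdim} we define a class $\HH$ of Lie algebras, modelled on his hierarchy of groups. Actions on finite dimensional contractible complexes are replaced by finite resolutions by induced modules. The class $\HH$ is closed under extensions and directed unions, and it contains every Lie algebra of finite cohomological dimension.

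\medskip
\noindent{\bf Theorem D.} {\it Let $L$ belong to $\HH$. Then every $U(L)$-module of type $FP_\infty$ has finite projective dimension. In particular, if $L$ is of type $FP_\infty$, then $\cd L<\infty$.}

\medskip
In Section \ref{restricted} we turn to restricted Lie algebras $L$, with restricted enveloping algebra $u(L)$. We show that when $L$ is finitely presented, the restricted enveloping algebra of a suitable central extension of $L$ is an ordinary enveloping algebra. This reduces the next result to Theorem A.

\medskip
\noindent{\bf Theorem E.} {\it Let $K$ have characteristic $p>0$ and let $L$ be a soluble restricted Lie algebra with a finite presentation on a set $X$. Suppose that $K$ is of type $FP_\infty$ over $u(L)$. Then the ordinary Lie subalgebra generated by $X$ is finite dimensional. In particular $u(L)$ is Noetherian.}

\medskip
For a group $G$ let $I$ be the augmentation ideal of $\F_p[G]$, and put $\gr\F_p[G]=\oplus_{n\geq0}I^n/I^{n+1}$.

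\medskip
\noindent{\bf Corollary F.} {\it Let $G$ be a finitely generated soluble pro-$p$ group. If $\Tor_n^{\gr\F_p[G]}(\F_p,\F_p)$ is finite for every $n$, then $G$ has finite rank.}

\medskip
Corollary F does not settle Kropholler's question for pro-$p$ groups, since it assumes finiteness for the graded algebra rather than for $G$. Remark \ref{limit} explains where the argument stops.

\section{On the projective dimension of modules of type $FP_\infty$}\label{projdim}

The class $\TT$ in the first lemma consists of the modules on which the Tate--Vogel cohomology of $M$ vanishes, see \cite{Goi} and \cite[Section 4]{Kr}. We give a direct proof of the properties we need.

\begin{lemma}\label{class}
Let $R$ be an associative $K$-algebra and $M$ an $R$-module of type $FP_\infty$. There is a class $\TT$ of $R$-modules with the following properties.
\begin{itemize}
\item[a)] Every projective module is in $\TT$.
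\item[b)] $\TT$ is closed under direct sums and direct limits.
\item[c)] If two terms of a short exact sequence are in $\TT$, then so is the third.
\item[d)] If $M\in\TT$, then $M$ has finite projective dimension.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a resolution $\mathcal P$ of $M$ by finitely generated free modules $P_i$, with augmentation $\pi:P_0\to M$. For a chain complex $\mathcal Q$ of $R$-modules, let $h(\mathcal Q)$ be the subcomplex of $\Hom_R(\mathcal P,\mathcal Q)$ formed by the maps with finitely many non-zero components:
$$h(\mathcal Q)^n=\bigoplus_{i-j=n}\Hom_R(P_i,Q_j).$$
Composition with a chain homotopy preserves finiteness of the support. Hence $h$ takes homotopy equivalences to homotopy equivalences. If a module $V$ is viewed as a complex in dimension $0$, then $h(V)=\Hom_R(\mathcal P,V)$.

Let $\mathcal B(V)\to V$ be the bar resolution. Its term in dimension $j$ is the free module $V\otimes_KR^{\otimes j}\otimes_KR$. Define $\TT$ to be the class of modules $V$ for which the induced map
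$$\varepsilon_V:h(\mathcal B(V))\to h(V)$$
is an isomorphism on cohomology.

If $V$ is projective, then $\mathcal B(V)\to V$ is a homotopy equivalence. This gives a).

Each $P_i$ is finitely generated and free. Therefore the functors $V\mapsto h(\mathcal B(V))$ and $V\mapsto h(V)$ are exact and commute with direct sums and direct limits. Cohomology also commutes with direct sums and direct limits, which gives b). The five lemma, applied to the two long exact sequences, gives c).

Suppose that $M\in\TT$. The map $\pi$ is a $0$-cocycle of $h(M)$, and $h(M)^{-1}=0$. So $\pi=\varepsilon_M(f)$ for some $0$-cocycle $f$ of $h(\mathcal B(M))$. Thus $f:\mathcal P\to\mathcal B(M)$ is a chain map that lifts the identity of $M$, and there is $m$ such that $f_j=0$ for $j>m$. For any module $W$, the map $f$ induces an isomorphism between the groups $\Ext^j_R(M,W)$ computed from the two resolutions. This isomorphism is zero for $j>m$. Hence $\pd M\leq m$.
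\end{proof}

\subsection{A hierarchy of Lie algebras}

Let $S$ be a subalgebra of $L$. A module of the form $W\otimes_{U(S)}U(L)$ is said to be \emph{induced} from $S$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is free over $U(S)$ on either side. So induction is exact, and restriction does not increase projective dimension.

We also use the tensor identity for Hopf algebras. If $T\leq S$, if $V$ is a $U(T)$-module and if $W$ is a $U(S)$-module, then
\begin{equation}\label{tensor}
(V\otimes_{U(T)}U(S))\otimes_KW\simeq(V\otimes_KW)\otimes_{U(T)}U(S).
\end{equation}

Call a class $\XX$ of Lie algebras \emph{saturated} if it is closed under isomorphism, contains the zero algebra, and contains every Lie algebra $S$ that satisfies one of the following conditions.
\begin{itemize}
\item[(H1)] $S$ is the directed union of subalgebras that belong to $\XX$.
\item[(H2)] There is an exact sequence of $U(S)$-modules
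$$0\to C_m\to\ldots\to C_0\to K\to0$$
in which each $C_i$ is a direct sum of modules induced from subalgebras that belong to $\XX$.
\end{itemize}
We define $\HH$ to be the smallest saturated class.

\begin{proposition}\label{closure}
The class $\HH$ contains every Lie algebra of finite cohomological dimension and is closed under extensions. In particular $\EE\subseteq\HH$.
\end{proposition}

\begin{proof}
If $\cd S<\infty$, then $K$ has a free resolution of finite length. Free modules are induced from the zero subalgebra, so $S\in\HH$ by (H2). This covers all finite dimensional Lie algebras.

Let $\XX$ be the class of Lie algebras $Q$ with the following property: whenever $L$ has an ideal $N\in\HH$ with $L/N\simeq Q$, we have $L\in\HH$. It suffices to show that $\XX$ is saturated, for then $\HH\subseteq\XX$. Clearly $0\in\XX$.

Let $Q=L/N$ with $N\in\HH$. For $T\leq Q$ write $\widetilde T$ for its preimage in $L$. If $T\in\XX$, then $\widetilde T\in\HH$. So if $Q$ satisfies (H1) for $\XX$, then $L$ satisfies (H1) for $\HH$.

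Suppose that $Q$ satisfies (H2) for $\XX$. We have $U(T)\otimes_{U(\widetilde T)}U(L)\simeq U(L)/NU(L)\simeq U(Q)$. Hence, for every $U(T)$-module $V$,
$$V\otimes_{U(T)}U(Q)\simeq V\otimes_{U(\widetilde T)}U(L)$$
as $U(L)$-modules. The sequence given for $Q$, viewed over $U(L)$, now shows that $L$ satisfies (H2) for $\HH$. In both cases $L\in\HH$, as required.
\end{proof}

\begin{theorem}\label{finitepd}{\bf (Theorem D)}
Let $L\in\HH$ and let $M$ be a $U(L)$-module of type $FP_\infty$. Then $M$ has finite projective dimension.
\end{theorem}

\begin{proof}
Let $\TT$ be the class given by Lemma \ref{class} for $R=U(L)$ and $M$. Call a subalgebra $S\leq L$ \emph{good} if all modules induced from $S$ are in $\TT$. Let $\XX$ be the class of Lie algebras $T$ such that every subalgebra of $L$ isomorphic to $T$ is good. We check that $\XX$ is saturated.

The zero subalgebra is good by Lemma \ref{class} a). Let $S\leq L$ and let $W$ be a $U(S)$-module.

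Suppose that $S$ is the directed union of good subalgebras $S_\alpha$. Then $U(S)$ is the directed union of the $U(S_\alpha)$, so
$$W\otimes_{U(S)}U(L)\simeq\varinjlim_\alpha\ W\otimes_{U(S_\alpha)}U(L).$$
This module is in $\TT$ by Lemma \ref{class} b).

Suppose that $S$ has a sequence as in (H2), with each $C_i$ a direct sum of modules induced from good subalgebras. Tensor the sequence with $W$ over $K$ and then induce it to $L$. We get an exact sequence
$$0\to D_m\to\ldots\to D_0\to W\otimes_{U(S)}U(L)\to0,$$
where $D_i=(C_i\otimes_KW)\otimes_{U(S)}U(L)$. By (\ref{tensor}) and the transitivity of induction, each $D_i$ is a direct sum of modules induced from good subalgebras. Hence $D_i\in\TT$. Breaking the sequence into short exact sequences and applying Lemma \ref{class} c), we find that $W\otimes_{U(S)}U(L)\in\TT$.

Thus $\XX$ is saturated, and so it contains $L$. This means that every $U(L)$-module is in $\TT$. In particular $M\in\TT$, and Lemma \ref{class} d) completes the proof.
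\end{proof}

\section{Elementary Lie algebras of type $FP_\infty$}\label{elementary}

\begin{lemma}\label{large}
Let $L$ be an elementary Lie algebra.
\begin{itemize}
\item[a)] Every subalgebra of $L$ is elementary.
\item[b)] If $L$ is infinite dimensional, then it has finite dimensional subalgebras of arbitrarily large dimension.
\item[c)] If $\cd L<\infty$, then $\dim L\leq\cd L$.
\end{itemize}
\end{lemma}

\begin{proof}
Statements a) and b) hold for finite dimensional Lie algebras. So it is enough to see that each of them passes to directed unions and to extensions.

a) Let $S\leq L$. If $L$ is the directed union of the $L_\alpha$, then $S$ is the directed union of the $S\cap L_\alpha$. If $N$ is an ideal of $L$, then $S$ is an extension of $S\cap N$ by a subalgebra of $L/N$.

b) Let $L$ be infinite dimensional. Suppose first that it is the directed union of subalgebras $L_\alpha$ that satisfy b). If some $L_\alpha$ is infinite dimensional, it contains the required subalgebras. Otherwise the $L_\alpha$ are finite dimensional and their dimensions are unbounded.

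Suppose next that $N$ and $L/N$ satisfy b). If $N$ is infinite dimensional we are done. Otherwise $L/N$ is infinite dimensional, and we take the preimages of its finite dimensional subalgebras.

c) A finite dimensional Lie algebra $S$ has $\cd S=\dim S$, see \cite[Chapter XIII]{CE}. Hence the finite dimensional subalgebras of $L$ have dimension at most $\cd L$. Now apply b).
\end{proof}

\begin{theorem}\label{main}{\bf (Theorem A)}
Let $L$ be an elementary Lie algebra and let $M\neq0$ be a $U(L)$-module of type $FP_\infty$. Then $\pd M<\infty$, and $J=\{x\in L\mid Mx=0\}$ has dimension at most $\pd M$. In particular, if $L$ is of type $FP_\infty$, then $L$ is finite dimensional.
\end{theorem}

\begin{proof}
By Proposition \ref{closure} and Theorem \ref{finitepd}, $n=\pd M$ is finite. Over $U(J)$ the module $M$ has projective dimension at most $n$, and it is a non-zero direct sum of copies of $K$. Therefore $\cd J\leq n$. By Lemma \ref{large} a) and c) we get $\dim J\leq n$. For the last statement take $M=K$, so that $J=L$.
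\end{proof}

\begin{corollary}{\bf (Corollary B)}
A soluble $\mathbb N$-graded Lie algebra $L$ whose homology groups $\Ho_n(L,K)$ are all finite dimensional is finite dimensional.
\end{corollary}

\begin{proof}
By \cite[Cor.~2.3]{KM}, an $\mathbb N$-graded Lie algebra is of type $FP_m$ if and only if $\Ho_n(L,K)$ is finite dimensional for all $n\leq m$. So $L$ is of type $FP_\infty$ and Theorem \ref{main} applies.
\end{proof}

The antipode identifies $U(L)$ with its opposite algebra, so left and right coherence agree for $U(L)$.

\begin{corollary}{\bf (Corollary C)}
Let $L$ be elementary. Then $U(L)$ is coherent if and only if every finitely generated subalgebra of $L$ is finite dimensional.
\end{corollary}

\begin{proof}
Suppose that $U(L)$ is coherent and let $S\leq L$ be generated by $x_1,\ldots,x_s$. The module
$$M=K\otimes_{U(S)}U(L)=U(L)/(x_1U(L)+\ldots+x_sU(L))$$
is finitely presented, hence of type $FP_\infty$ by coherence. By Theorem \ref{main} it has finite projective dimension over $U(L)$, and therefore over $U(S)$.

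The $U(S)$-homomorphism $K\to M$ that sends $1$ to $1\otimes1$ is split by the augmentation of $U(L)$. Hence $\cd S<\infty$, and $S$ is finite dimensional by Lemma \ref{large}.

Conversely, suppose that the finitely generated subalgebras of $L$ are finite dimensional. A finitely generated right ideal of $U(L)$ has the form $J\,U(L)\simeq J\otimes_{U(S)}U(L)$, where $S$ is finite dimensional and $J$ is a right ideal of $U(S)$. As $U(S)$ is Noetherian, $J$ is finitely presented. Hence so is $J\,U(L)$.
\end{proof}

\subsection{The hypotheses of Theorem A}\label{examples}

The following known examples, all in characteristic $0$, show what cannot be relaxed.

The graded Lie algebra $t^2K[t]\,\frac{d}{dt}$ satisfies a polynomial identity. By Goncharova's theorem \cite{Gon}, its homology is $2$-dimensional in every positive degree. The graded Lie algebra $\mathfrak{sl}_2\otimes tK[t]$ is linear over $K[t]$. By the theorem of Garland and Lepowsky \cite{GL}, its homology is finite dimensional and non-zero in every degree. By \cite[Cor.~2.3]{KM}, both are of type $FP_\infty$. Both have infinite cohomological dimension, so Theorem D shows that neither belongs to $\HH$.

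Now fix $m$. Let $L$ be the split extension of the abelian ideal $A=K[t]$ by the abelian Lie algebra $Q$ with basis $x_1,\ldots,x_m$, where $x_i$ acts as multiplication by $t^i$. This is an example of the kind studied in \cite{Ko}. Give $x_i$ degree $i$ and $t^j$ degree $j+1$.

On $A^{\otimes q}=K[t_1,\ldots,t_q]$ the element $x_i$ acts as the $i$-th power sum. So $\wedge^qA$ is a finitely generated $U(Q)$-module for $q\leq m$, and then each $\Ho_r(Q,\wedge^qA)$ is finite dimensional. By the Hochschild--Serre spectral sequence, $\Ho_n(L,K)$ is finite dimensional for $n\leq m$. Thus $L$ is metabelian, infinite dimensional and of type $FP_m$.

\section{Restricted Lie algebras and the group case}\label{restricted}

In this section $K$ has characteristic $p>0$. We use three standard facts about a restricted Lie algebra $L$, see \cite[Chapter V, Section 7]{J}.
\begin{itemize}
\item[i)] $L$ embeds in $u(L)$, and $u(L)$ is free over $u(S)$ for every restricted subalgebra $S$.
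\item[ii)] If $N$ is the restricted ideal generated by a subset $Y$ of $L$, then $u(L/N)$ is the quotient of $u(L)$ by the two-sided ideal generated by $Y$.
\item[iii)] If $\mathfrak g$ is an ordinary subalgebra with basis $\{b_i\}$, then the restricted subalgebra generated by $\mathfrak g$ is spanned by the elements $b_i^{p^j}$ with $j\geq0$. It normalises $\mathfrak g$, because $\ad(b^{p^j})=(\ad b)^{p^j}$.
\end{itemize}

Let $X$ be a finite set and let $A=K\langle X\rangle$ be the free associative algebra. Let $\mathfrak f\subseteq F\subseteq A$ be the free Lie algebra and the free restricted Lie algebra on $X$. Then $U(\mathfrak f)=A=u(F)$.

\begin{proposition}\label{lift}
Let $L$ be the quotient of $F$ by the restricted ideal generated by $r_1,\ldots,r_s$. There are a restricted Lie algebra $\widetilde L$ generated by $X$ and a central restricted ideal $C$ of $\widetilde L$ such that:
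\begin{itemize}
\item[a)] $\widetilde L/C\simeq L$ by the map that fixes $X$, and $u(C)$ is a finitely generated commutative algebra;
\item[b)] $u(\widetilde L)\simeq U(\mathfrak g)$ as augmented algebras, where $\mathfrak g$ is the ordinary subalgebra of $\widetilde L$ generated by $X$;
\item[c)] if $K$ is of type $FP_\infty$ over $u(L)$, then $\mathfrak g$ is of type $FP_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Y=\{[r_i,x]\mid 1\leq i\leq s,\ x\in X\}$. By iii) we have $Y\subseteq\mathfrak f$, even though the $r_i$ need not lie in $\mathfrak f$. Let $\widetilde L$ be the quotient of $F$ by the restricted ideal generated by $Y$. Let $\mathfrak g$ be the quotient of $\mathfrak f$ by the ordinary ideal generated by $Y$. Then
$$u(\widetilde L)=A/AYA=U(\mathfrak g).$$
Both $\widetilde L$ and $\mathfrak g$ embed in this algebra, and $\mathfrak g$ is the ordinary Lie subalgebra generated by $X$. This proves b).

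The images of the $r_i$ commute with $X$, so they are central in $u(\widetilde L)$. Let $C$ be the restricted subalgebra of $\widetilde L$ that they generate. It is a central restricted ideal with $\widetilde L/C\simeq L$, and the commutative algebra $u(C)$ is generated by the images of the $r_i$. This proves a).

Since $u(C)$ is Noetherian, $K$ has a resolution by finitely generated free $u(C)$-modules. By i) it stays exact after induction to $u(\widetilde L)$. So
$$u(L)\simeq K\otimes_{u(C)}u(\widetilde L)$$
is of type $FP_\infty$ over $u(\widetilde L)$. Under the hypothesis of c), the module $K$ has a resolution by finitely generated free $u(L)$-modules, and each of these is of type $FP_\infty$ over $u(\widetilde L)$. A module that has a resolution by modules of type $FP_\infty$ is itself of type $FP_\infty$, see \cite[Lemma 5.2]{KM}. Thus $K$ is of type $FP_\infty$ over $u(\widetilde L)=U(\mathfrak g)$.
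\end{proof}

\begin{theorem}\label{res}{\bf (Theorem E)}
Let $L$ be a soluble restricted Lie algebra with a finite presentation on $X$, and suppose that $K$ is of type $FP_\infty$ over $u(L)$. Then the ordinary subalgebra of $L$ generated by $X$ is finite dimensional, and $u(L)$ is Noetherian.
\end{theorem}

\begin{proof}
Let $\widetilde L$ and $\mathfrak g$ be as in Proposition \ref{lift}. As a central extension of $L$, the algebra $\widetilde L$ is soluble. Hence $\mathfrak g$ is soluble and of type $FP_\infty$, and it is finite dimensional by Theorem \ref{main}. The subalgebra in the statement is the image of $\mathfrak g$ in $L$, and $u(L)$ is a quotient of the Noetherian algebra $U(\mathfrak g)$.
\end{proof}

\subsection{Soluble pro-$p$ groups}

Let $G$ be a finitely generated pro-$p$ group, with dimension subgroups $D_n=G\cap(1+I^n)$. Commutators and $p$-th powers make
$$L=\bigoplus_{n\geq1}D_n/D_{n+1}$$
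a graded restricted Lie algebra over $\F_p$. We need two theorems, due to Jennings, Lazard and Quillen. The first says that $\gr\F_p[G]\simeq u(L)$, see \cite[Thm.~12.8]{DDMS}. The second says that $G$ has finite rank if $D_n=D_{n+1}$ for some $n$, see \cite[Thm.~11.4]{DDMS}.

\begin{corollary}{\bf (Corollary F)}
Let $G$ be a finitely generated soluble pro-$p$ group. If $\Tor_n^{\gr\F_p[G]}(\F_p,\F_p)$ is finite for every $n$, then $G$ has finite rank.
\end{corollary}

\begin{proof}
We verify the hypotheses of Theorem \ref{res} for $L$.

The identity that expresses derived length at most $\ell$ is multilinear, and brackets of homogeneous elements of $L$ are induced by commutators in $G$. Hence $L$ is soluble.

The algebra $u(L)$ is connected graded. The $n$-th term of the minimal graded free resolution of $\F_p$ over it has rank $\dim\Tor_n^{u(L)}(\F_p,\F_p)$, see \cite[Section 2]{W}. So $\F_p$ is of type $FP_\infty$ over $u(L)$.

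Let $X$ be a basis of $D_1/D_2$. It generates $u(L)$, and hence by i) it generates $L$. Write $L=F/N$, so that $u(L)=A/ANA$. Since $\Tor_2^{u(L)}(\F_p,\F_p)$ is finite, the ideal $ANA$ is finitely generated, see \cite[(2.13)]{W}. It is therefore generated by finitely many elements of $N$. Let $N_0$ be the restricted ideal of $F$ generated by these elements. By ii) the map $u(F/N_0)\to u(L)$ is an isomorphism, and by i) we get $N_0=N$. Thus $L$ is finitely presented on $X$.

By Theorem \ref{res}, the ordinary subalgebra generated by $X$ is finite dimensional. It is graded, so it has a homogeneous basis lying in degrees at most $c$ for some $c\geq 1$. By iii), $L$ is concentrated in the degrees $p^jm$ with $j\geq0$ and $m\leq c$. If $n$ is a prime larger than both $c$ and $p$, then $D_n=D_{n+1}$. Hence $G$ has finite rank.
\end{proof}

\begin{remark}\label{limit}
The proof of Theorem \ref{finitepd} does not carry over to the algebra $\F_p[[G]]$ itself. In the step for (H1) we used that every element of $U(S)$ lies in some $U(S_\alpha)$. A pro-$p$ group is in general only the closure of the union of its finitely generated subgroups, and an element of its completed group algebra may involve infinitely many generators. Passing to the graded algebra removes these infinite sums. However, classes in the homology of $\gr\F_p[G]$ can cancel in the homology of $G$, so the hypothesis of Corollary F does not follow formally from the finiteness of the groups $\Ho^n(G,\F_p)$.
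\end{remark}

\end{document}
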